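\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,lmodern}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\bn}{\mathbf{n}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pic}{Pic}
\begin{document}

\begin{center}
\Large\textsc{Quotient singularities and prescribed rings of symmetric differentials}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove a realization theorem for rings of symmetric differentials. Up to rescaling the grading, the section ring of any divisor on a rational surface is the ring of symmetric differentials of a simply connected projective manifold of general type. The same holds for split vector bundles on products of rational surfaces.

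We apply this to the behavior of symmetric differentials in families. Their existence is not a constructible condition, and the least degree in which they appear is not bounded on a bounded family. We also obtain a manifold whose symmetric plurigenera have a transcendental leading coefficient.
\end{abstract}

\noindent\textbf{keywords:} symmetric differentials; cotangent ring; quotient singularities; extension results; varieties of general type.

\section{Introduction}

The \emph{cotangent ring} of a complex projective manifold $X$, introduced by Sakai \cite{Sak}, is the birational invariant
$$R(X)=\bigoplus_{m\ge 0}H^0(X,S^m\Omega^1_X).$$
It is known to differ from the canonical ring in two ways. Its graded pieces can jump in smooth families, as Bogomolov first showed (see \cite{BDO}, and \cite{BDR} for Horikawa surfaces). It also need not be finitely generated \cite{SB,GLX}.

In a smooth family, the members with a nonzero symmetric differential of a given degree $m>0$ form a Zariski closed set. This leaves the problem of whether finitely many degrees account for all the members with $R(X)\ne\CC$. Equivalently, is the existence of symmetric differentials an algebraic condition on moduli? We have not found this problem treated in the literature. We answer it in the negative, by constructing manifolds whose entire cotangent ring is prescribed.

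\medskip

In Section 1, we collect the results that we quote and define the valuations that control the construction.

\medskip

In Section 2, we consider a map from a cyclic quotient singularity of order 3 to the quotient of an abelian variety. We show that a constant symmetric differential pulls back to a regular one on the resolution exactly when it satisfies one valuative inequality. The valuation is determined by a finite jet of the map, and we can choose this jet. Imposing such jets at many singular points gives the main result.

\begin{theorem}\label{t1}
Let $Y$ be a product of smooth projective rational surfaces and $\cE$ a direct sum of line bundles on $Y$. Then there are an integer $N\ge1$ and a simply connected projective manifold $X$ of general type such that:
\begin{itemize}
\item[(a)] $H^0(X,S^m\Omega^1_X)=0$ if $N\nmid m$;
\item[(b)] there is an isomorphism of graded algebras
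$$\bigoplus_{n\ge0}H^0(X,S^{Nn}\Omega^1_X)\cong\bigoplus_{n\ge0}H^0(Y,S^n\cE).$$
\end{itemize}
\end{theorem}

The closest earlier construction is that of Bogomolov and De Oliveira \cite{BDO}, where symmetric plurigenera jump because of a fixed point of an involution. Reading regularity along an exceptional divisor as a multiplicity condition on a homogeneous form is the technique used for $A_n$ singularities in \cite{ADW}. That a simply connected manifold can inherit differentials from an orbifold base goes back to Campana's non-classical multiple fibers \cite{Cam}.

\medskip

In Section 3, we give two applications. The first is the answer to the problem above.

\begin{theorem}\label{t2}
There is a smooth projective family $(X_b)_{b\in B}$ of simply connected manifolds of general type, over a smooth connected algebraic curve $B$, such that:
\begin{itemize}
\item[(a)] the set $\{b\in B\mid R(X_b)\ne\CC\}$ is countable and dense in the Euclidean topology, hence not constructible;
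\item[(b)] on this set, the least $m>0$ with $H^0(X_b,S^m\Omega^1_{X_b})\ne0$ is unbounded.
\end{itemize}
\end{theorem}

The second concerns asymptotics. The leading coefficient of the Hilbert function of a finitely generated graded domain is rational, so the next result is a strong form of the failure of finite generation.

\begin{theorem}\label{t3}
There are a simply connected projective manifold $X$ of general type and an integer $N\ge1$ such that $H^0(X,S^m\Omega^1_X)=0$ for $N\nmid m$ and
$$\lim_{n\to\infty}\frac{h^0(X,S^{Nn}\Omega^1_X)}{n^4}=\frac{25\pi}{288}.$$
\end{theorem}

Both applications use split bundles over a surface with a round cone of nef classes. This device is due to Cutkosky \cite{Cut}, and it gave transcendental volumes of line bundles in \cite{KLM} and \cite{BN}. Our surface is a blow-up of ten points of the plane. The way we specialize it follows Lesieutre's example \cite{Les} of an $\RR$-divisor whose nefness is not an open condition.

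Our manifolds have large dimension and their cotangent bundles are not big. We do not decide whether Theorem \ref{t2} has an analogue for surfaces, or for bigness of the cotangent bundle.

\section{Background}

We work over $\CC$. On a manifold, symmetric differentials extend across subsets of codimension at least 2. Hence a symmetric differential on the smooth locus of a normal variety extends to one resolution if and only if it extends to all of them, and this can be tested at general points of exceptional prime divisors. We also use the following results.

\begin{itemize}
\item[(V)] (Schneider \cite{Sch}.) If $F\subset\PP^k$ is a smooth connected subvariety with $\dim F>k/2$, then $H^0(F,S^j\Omega^1_F)=0$ for all $j\ge1$.
\item[(L)] (Lefschetz theorem, \cite[II.1.2]{GM}.) If $M$ is a connected projective manifold and $Z\subset M$ is the common zero set of $g$ sections of a very ample line bundle, then $\pi_i(M,Z)=0$ for $i\le\dim M-g$.
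\item[(RT)] (Reid--Tai criterion, \cite[4.11]{Reid}.) An isolated cyclic quotient singularity is canonical if every nontrivial group element has age at least 1.
\end{itemize}

\noindent\textbf{Notation.} Throughout, $G$ is the group generated by $\epsilon=e^{2\pi i/3}$, and $V$ is a vector space of dimension $g\ge1$ on which $G$ acts by scalars. We view $P\in S^mV^*$ both as a homogeneous polynomial and as a constant symmetric differential on $V$.

\medskip

A \emph{weighted frame} $\fw$ on $V$ consists of a basis $e_1,\dots,e_g$, integers $w_2,\dots,w_g\ge0$, and a polynomial curve
$$p(s)=e_1+\sum_{j\ge2}p_j(s)e_j,\qquad p_j\in\CC[s].$$
With indeterminates $\xi_j$, its valuation on homogeneous polynomials is
\begin{equation}
v_\fw(P)=\ord_s P\Big(p(s)+\sum_{j\ge2}\xi_js^{w_j}e_j\Big).\tag{1.1}
\end{equation}
If $P\big(\lambda_1p(s)+\sum_{j\ge2}\lambda_je_j\big)=\sum_{|I|=m}c_I(s)\lambda^I$, then
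\begin{equation}
v_\fw(P)=\min_I\Big(\ord_s c_I+\sum_{j\ge2}w_jI_j\Big).\tag{1.2}
\end{equation}

Assign nonnegative integer weights to a system of linear coordinates on $V$, with at least one weight equal to zero. Taking $p$ constant gives a frame for which $v_\fw(P)$ is the least weight of a monomial of $P$. We call such frames \emph{monomial}.

\section{Cotangent rings of quotients with prescribed jets}

\subsection{The local model and the extension criterion}

Let $a\ge g$, and let $G$ act on $\CC^a\times\CC^a$ by
\begin{equation}
\epsilon\cdot(z,z')=(\epsilon z,\epsilon^2z').\tag{2.1}
\end{equation}
Let $U$ be the germ of the quotient at its singular point. To a weighted frame $\fw$ we associate the equivariant map
\begin{equation}
f_\fw(z,z')=\int_0^{z_1}p(\tau^3)\,d\tau+\sum_{j=2}^g z_1^{3w_j}z_j\,e_j\in V.\tag{2.2}
\end{equation}
Put $w=\max\{0,w_2,\dots,w_g\}$. An equivariant holomorphic germ $f:(\CC^{2a},0)\to(V,0)$ has \emph{type} $\fw$ if $f-f_\fw$ vanishes to order at least $3w+4$ at $0$.

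\begin{lemma}\label{l1}
Let $f$ have type $\fw$, and let $P\in S^mV^*$ with $3\mid m$. The invariant differential $f^*P$ defines a regular symmetric differential on a resolution of $U$ if and only if $v_\fw(P)\ge 2m/3$.
\end{lemma}

\begin{proof}
Take a resolution that is an isomorphism over the smooth locus, and coordinates $(t,u)$ at a general point of an exceptional prime divisor $\{t=0\}$. After extracting a cube root of $t$, the map to $U$ lifts to $\CC^{2a}$. So the $z_i$ and $z'_i$ become holomorphic functions of $(t^{1/3},u)$ of order at least $1/3$ in $t$. We measure the order of a form by its coefficients in the basis $dt,du$. Differentiation lowers the order by at most 1.

Put $s=z_1^3$, so that $\ord s\ge1$. In the basis $p(s),e_2,\dots,e_g$ we have
$$df=\theta_1\,p(s)+\sum_{j\ge2}\theta_j\,e_j,\qquad
\theta_1=dz_1+\eta_1,\quad \theta_j=d(z_1^{3w_j}z_j)+\eta_j,$$
where the $\eta_j$ are the components of $d(f-f_\fw)$. The change of basis from $e_1,\dots,e_g$ is unipotent with holomorphic entries, so $\ord\eta_j\ge w+1/3$. Hence $\ord\theta_1\ge-2/3$, and $\ord\theta_j\ge w_j-2/3$ for $j\ge2$. Since $f^*P=\sum_I c_I(s)\theta^I$, formula (1.2) gives
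\begin{equation}
\ord f^*P\ge v_\fw(P)-2m/3.\tag{2.3}
\end{equation}
This proves that the condition is sufficient.

For necessity, consider the substitution
\begin{equation}
z_1=t^{1/3},\qquad z_j=t^{1/3}u_j\ \ (j\ge2),\qquad z'_j=t^{2/3}u'_j.\tag{2.4}
\end{equation}
The functions $t,u_j,u'_j$ generate the field of $G$-invariant rational functions. So $\{t=0\}$ defines an exceptional prime divisor on some resolution, with coordinates $(t,u,u')$ at its general point. Here $s=t$ and
$$\theta_1(\partial_t)=t^{-2/3}\big(\tfrac13+O(t)\big),\qquad
\theta_j(\partial_t)=t^{w_j-2/3}\big((w_j+\tfrac13)u_j+O(t)\big).$$
Distinct multi-indices $I$ of length $m$ give distinct monomials in $u_2,\dots,u_g$. Thus the leading terms of $\sum_Ic_I(t)\theta(\partial_t)^I$ do not cancel, and (2.3) is an equality along this divisor.
\end{proof}

\subsection{The global construction}

\begin{proposition}\label{p1}
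Let $\mathcal W$ be a finite nonempty set of weighted frames on $V$.
\begin{itemize}
\item[(a)] There is a simply connected projective manifold $X$ of general type and dimension $4g$ with
\begin{equation}
R(X)\cong\bigoplus_{3\mid m}\big\{P\in S^mV^*\ \big|\ v_\fw(P)\ge2m/3\ \text{ for all }\fw\in\mathcal W\big\}.\tag{2.5}
\end{equation}
\item[(b)] Suppose that the frames depend algebraically on a point of a smooth connected affine curve $B$, with constant weights. After removing finitely many points of $B$, the manifolds in (a) can be chosen to form a smooth projective family over $B$.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1: the ambient manifold.} Choose a lattice $\Lambda\cong\ZZ[\epsilon]^g$ in $V$, stable under $G$. Then $A=V/\Lambda$ is an abelian variety on which $G$ acts with finitely many fixed points.

Put $a=2g$, and let $G$ act linearly on $\PP^{3a-1}$ with three eigenspaces of dimension $a$. The fixed locus consists of three copies of $\PP^{a-1}$. Let $W$ be the intersection of $a-1$ general hypersurfaces defined by invariant forms of degree $d$, where $d\ge9$ and $3\mid d$. These forms have no common zero, since they include the $d$-th powers of the eigencoordinates.

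By Bertini's theorem, $W$ is smooth of dimension $2a$ and meets each fixed $\PP^{a-1}$ transversally in $d^{a-1}$ points. At each of these points, $G$ therefore acts on $W$ as in (2.1) in suitable coordinates. Moreover, $W$ is simply connected and $K_W$ is ample.

Let $M=A\times W$ and let $\Phi\subset M$ be the finite set of fixed points. Taking $d$ large, we can assign a frame to each point of $\Phi$ so that every element of $\mathcal W$ is used. At each point of $\Phi$ we fix equivariant product coordinates $(y,z,z')\in V\times\CC^{2a}$, with $y$ the flat coordinate on $A$.

\medskip

\emph{Step 2: the invariant subvariety.} Let $L_A$ be a $G$-linearized ample line bundle on $A$, and put $L=(L_A\boxtimes\cO_W(1))^{3\nu}$. The group acts trivially on the fibers of $L$ over $\Phi$, so $L$ has invariant local generators there. Let $\Sigma$ be the affine space of sections
$$\sigma\in\big(H^0(M,L)\otimes V\big)^G$$
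that agree with $y-f_\fw(z,z')$ modulo $\mathfrak m^{3w+4}$ at each point of $\Phi$. Here $\fw$ is the frame assigned to the point and $\mathfrak m$ is its maximal ideal.

For $\nu\gg0$, the bundle $L$ is very ample and its sections simultaneously interpolate jets of these orders on $\Phi$ and $1$-jets on any one free orbit. Taking invariants, we see that $\Sigma$ is nonempty and maps onto the space of $1$-jets of $L\otimes V$ at every point of $M\setminus\Phi$.

Let $X'$ be the zero scheme of a general $\sigma\in\Sigma$, and let $f:X'\to A$ be the projection. Away from $\Phi$, the scheme $X'$ is smooth of dimension $2a$ by generic smoothness. Near a point of $\Phi$, the implicit function theorem shows that $X'$ is the graph of a germ of the assigned type. So $X'$ is smooth, contains $\Phi$, and $f$ has the assigned type at each point of $\Phi$. By (L), $X'$ is connected and $f$ induces an isomorphism $\pi_1(X')\cong\Lambda$.

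The map $f$ fails to be a submersion exactly where the derivative of $\sigma$ along $W$ has rank less than $g$. For a $g\times2a$ matrix this condition has codimension $2a-g+1$. By surjectivity on $1$-jets, the critical locus of $f$ has dimension at most $g-1$ for general $\sigma$.

Every fiber of $f$ is cut out in $W$ by $g$ hypersurface equations, so it has dimension at least $2a-g=3g$. Hence \emph{every fiber contains a point where $f$ is a submersion}.

\medskip

\emph{Step 3: the differentials of $X'$.} We claim that
\begin{equation}
f^*:S^mV^*\longrightarrow H^0(X',S^m\Omega^1_{X'})\quad\text{is an isomorphism.}\tag{2.6}
\end{equation}
It is injective because $f$ is surjective. For general $y\in A$, the fiber $F=f^{-1}(y)$ is a smooth connected complete intersection of dimension $3g$ in $\PP^{6g-1}$. The bundle $S^m\Omega^1_{X'}|_F$ has a filtration with quotients $S^{m-j}V^*\otimes S^j\Omega^1_F$, the term $j=0$ being a subbundle. By (V), only that term has sections. Thus any $\omega\in H^0(X',S^m\Omega^1_{X'})$ coincides along $F$ with $f^*P_y$ for some $P_y\in S^mV^*$.

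By Step 2, $f$ has a holomorphic local section $\iota$ near every point of $A$. The holomorphic differential $\iota^*\omega$ takes the value $P_y$ at a general point $y$. So $y\mapsto P_y$ extends holomorphically to $A$ and is constant. This proves (2.6).

\medskip

\emph{Step 4: the quotient.} Let $X$ be a projective resolution of $X'/G$ that is an isomorphism over $X^\circ=(X'\setminus\Phi)/G$. The symmetric differentials on $X^\circ$ are the invariant ones on $X'$. By (2.6), they are the $f^*P$ with $3\mid\deg P$. Lemma \ref{l1}, applied at each point of $\Phi$, now gives (2.5).

The bundle $K_{X'}=(K_W\otimes L^g)|_{X'}$ is ample. Both nontrivial elements of $G$ have age $a$ in (2.1), so $X'/G$ has canonical singularities by (RT). Hence $X$ is of general type.

The universal cover of $X^\circ$ is $(X'\setminus\Phi)\times_AV$, with group $\Lambda\rtimes G$, and this group surjects onto $\pi_1(X)$. Each $\gamma\in(\Lambda\rtimes G)\setminus\Lambda$ fixes a point of $V$. Since $X'$ contains all of $\Phi=A^G\times W^G$, the element $\gamma$ generates the stabilizer of a point of $X'\times_AV$.

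Up to conjugacy, a generator of this stabilizer is represented by a small loop around the divisor $\{t=0\}$ of (2.4). This loop is contractible on a resolution containing that divisor, and the fundamental group does not depend on the resolution. So $\gamma$ is trivial in $\pi_1(X)$. These elements generate $\Lambda\rtimes G$, so $X$ is simply connected. This proves (a).

\medskip

\emph{Step 5: families.} In the situation of (b), we keep $M$, $L$ and the coordinates fixed. The spaces $\Sigma_b$ form an algebraic affine bundle over $B$. As $B$ is affine, this bundle has a section $b\mapsto\sigma_b$ passing through a general point of one fiber.

Generality of $\sigma$ was used only to ensure that $X'$ is smooth of dimension $2a$ and that the critical locus of $f$ has dimension less than $3g$. By properness, both conditions are Zariski open in $b$. After shrinking $B$, the $X'_b$ thus form a smooth family $\mathcal X'\to B$ to which Steps 3 and 4 apply fiberwise. Take a projective resolution of $\mathcal X'/G$ that is an isomorphism away from $\Phi\times B$. After shrinking $B$ again, it is smooth over $B$ and its fibers are resolutions of the $X'_b/G$.
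\end{proof}

\subsection{From rational surfaces to weighted frames}

It remains to write the rings of Theorem \ref{t1} in the form (2.5). The first step is the classical description of valuations of the plane by Puiseux series.

\begin{lemma}\label{l2}
Let $S\to\PP^2$ be a birational morphism from a smooth projective surface, and let $E\subset S$ be an exceptional prime divisor. There is a weighted frame $\fw$ on $\CC^3$ such that $v_\fw(F)=\ord_EF$ for every homogeneous polynomial $F$.
\end{lemma}

\begin{proof}
Choose affine coordinates $(x,y)$ centered at the image of $E$. At a general point of $E$ there are analytic coordinates $(s,u)$ with $E=\{s=0\}$ and
$$x=s^e,\qquad y=\sum_{i\ge1}y_i(u)s^i.$$
The morphism is dominant, so some $y_i$ is nonconstant. Let $b$ be the least such index, and put $q(s)=\sum_{i<b}y_is^i$. For $F\neq0$ write
\begin{equation}
F\big(1,s^e,q(s)+\eta s^b\big)=s^\mu\big(\phi(\eta)+s\,\psi(s,\eta)\big),\qquad\phi\ne0,\tag{2.7}
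\end{equation}
with $\phi,\psi$ polynomials. Substituting $\eta=y_b(u)+O(s)$ gives $\ord_EF=\mu$.

Take the standard basis, $p(s)=(1,s^e,q(s))$ and $(w_2,w_3)=(e+b,b)$. With $\tilde s=s(1+\xi_2s^b)^{1/e}=s+O(s^{b+1})$, we have
$$s^e+\xi_2s^{e+b}=\tilde s^{\,e},\qquad q(s)+\xi_3s^b=q(\tilde s)+\tilde s^{\,b}\big(\xi_3+O(\tilde s)\big).$$
So (1.1) and (2.7) give $v_\fw(F)=\mu$.
\end{proof}

All the inequalities in (2.5) have the same right side $2m/3$. We introduce auxiliary variables in order to shift it.

\begin{proof} (of Theorem \ref{t1})
Write $Y=Y_1\times\dots\times Y_r$ and $\cE=\bigoplus_{i=0}^k\cO_Y(D_i)$. Blowing up the factors and pulling back $\cE$ does not change the ring. So we may assume that each $Y_j$ has a birational morphism to $\PP^2$. Let $H_j$ be the pullback to $Y$ of the class of a line, and let $E$ run over the pullbacks of the exceptional prime divisors of all the factors. These classes form a basis of $\Pic Y$. Write
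$$D_i\sim\sum_jd_{ij}H_j-\sum_Ea_{iE}E.$$
For $\bn=(n_0,\dots,n_k)\in\ZZ_{\ge0}^{k+1}$, put $d_j(\bn)=\sum_in_id_{ij}$ and $a_E(\bn)=\sum_in_ia_{iE}$. Let $x_j$ be the triple of homogeneous coordinates of the $j$-th plane. Then $H^0(Y,\sum n_iD_i)$ is the space of polynomials $F(x_1,\dots,x_r)$ that are homogeneous of degree $d_j(\bn)$ in $x_j$ for every $j$ and satisfy
\begin{equation}
\ord_EF\ge a_E(\bn)\quad\text{for all }E.\tag{2.8}
\end{equation}
These identifications are compatible with products.

Choose an integer $c\ge1$ with $c\ge|d_{ij}|$ for all $i,j$. Choose a positive multiple $\ell$ of $2c$ such that $\ell\ge a_{iE}$ for all $i,E$, and such that
$$N=3\ell/2\quad\text{satisfies}\quad J:=N-1-rc\ge1.$$
Let $V$ be the vector space with coordinates
$$u_0,\dots,u_k,\qquad x_1,\dots,x_r,\qquad y_1,\dots,y_r,\qquad q_1,\dots,q_J.$$
For $P\in S^mV^*$ put $n=m/N$. The inequality in (2.5) reads $v_\fw(P)\ge\ell n$. We use three groups of frames. Every weight that is not specified is zero.

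\medskip

1) Take the following monomial frames: one with weight $\ell$ on all the $u_i$; for each $j$, one with weight $\ell/c$ on $x_j$ and $y_j$; for each $h$, one with weight $\ell$ on $q_h$. They require each monomial of $P$ to satisfy
$$\deg_u\ge n,\qquad\deg_{x_j}+\deg_{y_j}\ge cn,\qquad\deg_{q_h}\ge n.$$
The right sides add up to $Nn=m$, so all these inequalities are equalities. In particular $n$ is an integer if $P\ne0$.

\medskip

2) For each $j$ take two more monomial frames. The first has weight $1$ on $x_j$ and $\ell-d_{ij}$ on $u_i$. The second has weight $1$ on $y_j$ and $\ell-c+d_{ij}$ on $u_i$. Given 1), for a monomial whose $u$-part is $u^\bn$ they require
$$\deg_{x_j}\ge d_j(\bn),\qquad\deg_{y_j}\ge cn-d_j(\bn).$$
Again both are equalities. So the solutions of 1) and 2) are exactly the polynomials
\begin{equation}
P=(q_1\cdots q_J)^n\sum_{|\bn|=n}F_\bn(x_1,\dots,x_r)\,u^\bn\prod_jy_j^{\,cn-d_j(\bn)},\tag{2.9}
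\end{equation}
where $F_\bn$ is homogeneous of degree $d_j(\bn)$ in $x_j$. The exponents of the $y_j$ are nonnegative by the choice of $c$.

\medskip

3) For each $E$, coming from a factor $Y_j$, take the frame of Lemma \ref{l2} on the coordinates $x_j$. Extend it to $V$ with weight $\ell-a_{iE}$ on $u_i$. For $P$ as in (2.9), its valuation is
$$\min_{|\bn|=n}\big(\ord_EF_\bn+\ell n-a_E(\bn)\big).$$
So these frames require exactly that every $F_\bn$ satisfy (2.8).

\medskip

Since $3\mid N$, the map $(F_\bn)\mapsto P$ identifies $\bigoplus_nH^0(Y,S^n\cE)$ with the ring (2.5) of these frames, multiplying degrees by $N$. Proposition \ref{p1}(a) completes the proof.
\end{proof}

\section{Applications}

\subsection{Ten points on a cubic}

Let $C\subset\PP^2$ be a smooth cubic, and let $S$ be the blow-up of distinct points $p_1,\dots,p_{10}\in C$. Denote by $H$ the class of a line, by $E_i$ the exceptional curves, and again by $C$ the strict transform. Then $K_S=-C$ and $C^2=-1$. We call $S$ \emph{general} if the restriction $\Pic S\to\Pic C$ is injective.

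The subspace $C^\perp\subset\Pic(S)\otimes\RR$ has signature $(1,9)$. Hence the cone
$$\mathcal Q=\{D\in C^\perp\mid D^2\ge0,\ D\cdot H\ge0\}$$
is self-dual in $C^\perp$. We will use the pairwise orthogonal classes
\begin{equation}
h=10H-3\sum_{i=1}^{10}E_i,\qquad\alpha=E_1-E_2,\qquad\alpha'=E_3-E_4.\tag{3.1}
\end{equation}
They lie in $C^\perp$, with $h^2=10$ and $\alpha^2=\alpha'^2=-2$. The next lemma collects standard facts about such surfaces.

\begin{lemma}\label{l3}
Let $D\in\Pic S$ with $D\cdot C=0$.
\begin{itemize}
\item[(a)] If $S$ is general and $D$ is effective, then $D\in\mathcal Q$.
\item[(b)] If $S$ is general, $D\in\mathcal Q$ and $D^2>0$, then $h^0(S,D)=D^2/2+1$.
\item[(c)] For any $S$, if $D^2=-2$, $D\cdot H>0$ and $\cO_C(D)$ is trivial, then $D$ is effective.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $S$ is general. We first show that every class in $\mathcal Q$ is nef. Let $Z\ne C$ be an irreducible curve and put $e=Z\cdot C$. Since $\cO_C(Z)$ is nontrivial, $e\ge1$. By adjunction, $Z^2\ge e-2$. The class $Z+eC$ lies in $C^\perp$, has positive degree, and satisfies
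$$(Z+eC)^2=Z^2+e^2\ge e^2+e-2\ge0.$$
So it lies in $\mathcal Q$, and $Q\cdot Z=Q\cdot(Z+eC)\ge0$ for all $Q\in\mathcal Q$. This proves nefness. Part (a) follows because $\mathcal Q$ is self-dual.

For the other parts we use
\begin{equation}
0\to\cO_S(K_S+D)\to\cO_S(D)\to\cO_C(D)\to0.\tag{3.2}
\end{equation}
In (b), the bundle $\cO_C(D)$ is nontrivial of degree zero, so $h^0(D)=h^0(K_S+D)$. As $D$ is nef and big, Kawamata--Viehweg vanishing and Riemann--Roch give the value $D^2/2+1$.

In (c), we have $h^2(K_S+D)=h^0(-D)=0$. So (3.2) shows that $H^1(S,D)$ surjects onto $H^1(C,\cO_C)\neq0$. Since $\chi(D)=0$ and $h^2(D)=h^0(K_S-D)=0$, we get $h^0(D)=h^1(D)>0$.
\end{proof}

\subsection{Symmetric differentials in families}

\begin{proof} (of Theorem \ref{t2})
Fix $p_1,\dots,p_9\in C$ such that $H|_C,p_1,\dots,p_9$ are $\ZZ$-linearly independent in $\Pic C$. For $b\in C\setminus\{p_1,\dots,p_9\}$, let $S_b$ be the surface with $p_{10}=b$. It is general for all but countably many $b$. Fix also one general surface $S$. On $Y_b=S_b\times S$ take $\cE=\cO(D_0)\oplus\cO(D_1)$, where
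$$D_0=(h,5\alpha),\qquad D_1=(\alpha,h)\qquad\text{in }\Pic S_b\oplus\Pic S.$$

In the proof of Theorem \ref{t1}, the only frame that depends on $b$ is the one for $E_{10}\subset S_b$. Its valuation is the multiplicity at $b$. So on $\CC^3$ we may use a basis whose first vector lifts $b$, with $p$ constant and weights $(1,1)$. This frame is algebraic in $b$ on an affine open subset of $C$. By Proposition \ref{p1}(b), we obtain a smooth projective family $(X_b)$ over a nonempty Zariski open subset $B\subset C$, with
\begin{equation}
R(X_b)\cong\bigoplus_{x,y\in\ZZ_{\ge0}}H^0(S_b,\,xh+y\alpha)\otimes H^0(S,\,yh+5x\alpha)\tag{3.3}
\end{equation}
for every $b\in B$. The summand $(x,y)$ has degree $N(x+y)$. The two classes in it have squares
\begin{equation}
(xh+y\alpha)^2=-2(y^2-5x^2),\qquad(yh+5x\alpha)^2=10(y^2-5x^2).\tag{3.4}
\end{equation}

Suppose that $S_b$ is general. By Lemma \ref{l3}(a), a nonzero summand of (3.3) must have $y^2=5x^2$, and hence $x=y=0$. So $R(X_b)=\CC$ for all but countably many $b$.

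Now let $(x,y)$ be a solution in positive integers of the Pell equation $y^2-5x^2=1$. By (3.4) and Lemma \ref{l3}(b), the second factor of the summand $(x,y)$ is nonzero. By Lemma \ref{l3}(c), the first factor is nonzero whenever $\cO_C(xh+y\alpha)$ is trivial, that is, whenever
$$3x\,b\ \sim\ 10xH|_C-3x(p_1+\dots+p_9)+y(p_1-p_2).$$
Both sides have degree $3x$, so the solutions $b\in C$ form a coset of the $3x$-torsion subgroup. The Pell equation has solutions with $x$ arbitrarily large. The union of these cosets is therefore dense in $C$, which proves (a).

For each $m>0$, the set of $b$ with $H^0(X_b,S^m\Omega^1_{X_b})\ne0$ is Zariski closed by semicontinuity. It is countable by (a), hence finite. The union of these sets is infinite, and (b) follows.
\end{proof}

\subsection{Transcendental asymptotics of the symmetric plurigenera}

\begin{proof} (of Theorem \ref{t3})
Apply Theorem \ref{t1} to a general surface $S$ and the divisors
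$$D_0=h-3\alpha-3\alpha',\qquad D_1=h+9\alpha-3\alpha',\qquad D_2=h-3\alpha+9\alpha'.$$
For $n_0+n_1+n_2=n>0$ we have
$$D:=\sum n_iD_i=n(h+x\alpha+y\alpha'),\qquad x=\frac{12n_1}{n}-3,\quad y=\frac{12n_2}{n}-3,$$
so that $D\cdot H=10n$ and $D^2=2n^2(5-x^2-y^2)$.

Lemma \ref{l3} computes $h^0(D)$ when $D^2\ne0$. When $D^2=0$, the effectivity of $h$ gives $h^0(D)\le h^0(D+h)=10n+6$. Thus, uniformly in $(n_0,n_1,n_2)$,
$$h^0(S,D)=n^2\max\{0,5-x^2-y^2\}+O(n).$$

The points $(x,y)$ form a square grid of mesh $12/n$ in the triangle with vertices $(-3,-3)$, $(9,-3)$ and $(-3,9)$. This triangle contains the disc $x^2+y^2\le5$. Summing over the grid gives
$$\lim_{n\to\infty}\frac{h^0(X,S^{Nn}\Omega^1_X)}{n^4}
=\frac1{144}\iint_{x^2+y^2\le5}(5-x^2-y^2)\,dx\,dy=\frac{25\pi}{288}.$$
\end{proof}

\end{document}
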